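\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HF}{HF^{BM}(L;J_0)}

\begin{document}
\title[Floer product of torus fibers as an exponential]
{The Floer product of torus fibers in toric Fano manifolds as an exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cho's theorem that the Floer cohomology ring of a torus fiber in a toric Fano manifold, when non-zero, is the Clifford algebra of the Hessian of the mirror superpotential. Up to null sets and finite covers, each moduli space of discs with three marked points is the torus times a product of triangles, and its evaluation maps are linear. Hence the Floer product, summed over all Maslov indices, is an exponential. On invariant forms this exponential is the classical formula for Clifford multiplication. The proof uses neither the $A_\infty$-relations nor a divisor equation, and it does not need the convexity assumption of the original paper.
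\end{abstract}

\maketitle

\section{Introduction}
Cho and Oh \cite{CO} classified the holomorphic discs with boundary on a torus fiber $L$ of a toric Fano manifold, and computed the Floer cohomology $\HF$ as a module. Cho \cite[Theorem 5.6]{C2} then found the ring structure. If $\HF$ is non-zero, it is a Clifford algebra, and its quadratic form is the Hessian of the superpotential $W$ of the Hori--Vafa mirror \cite{HV}. This confirmed predictions of Hori and of Kapustin and Li \cite{KL}.

Several proofs are known. Cho gave two, one by orienting fiber products of chains and one by a divisor equation for discs. Fukaya, Oh, Ohta and Ono work with invariant forms and equivariant Kuranishi structures (\cite[Section 11]{FOOO2}, \cite[Theorem 3.6.2]{FOOO3}). Biran and Cornea \cite[Section 3.3]{BC} treat monotone tori with the pearl complex. These proofs share a plan. First, an analysis of the boundaries of compactified moduli spaces shows that the product descends to cohomology and is associative. Then discs of Maslov index two give the anticommutators of classes of degree one, and a filtration identifies the ring. Discs of higher index have to be controlled in the first step, although their contribution is not computed.

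We show that it is easier to compute all the discs. A Blaschke factor, normalized at one marked point, is determined by its values at the other two, and these range over the triangle $0<s<t<1$. A disc is an unordered collection of such factors, so the sum over all discs is an exponential. Since the triangle has area $1/2$, the product of invariant forms is
\begin{equation}\label{star}
x*y=\delta^*\exp\Big(\frac12\sum_{k=1}^N w_k\,\iota''_{v_k}\iota'_{v_k}\Big)(x\times y).
\end{equation}
Here $v_k$ are the normals to the moment polytope, $w_k$ are the terms of $W$, the operators $\iota',\iota''$ are contractions in the two factors of $L\times L$, and $\delta$ is the diagonal. The right hand side is Clifford multiplication, written on the exterior algebra.

Thus one elementary parametrization replaces the compactness, gluing and perturbation theory, as well as the sign analysis for permutations of marked points. From the theory of holomorphic discs we use only the classification in \cite{CO} and the definition of the orientations. We prove along the way that the Floer differential has square zero and that the product is well defined, unital and associative. We work in the chain model of \cite{C2}, for every toric Fano manifold and every flat line bundle on $L$. We do not discuss changes of the complex structure, or the other Lagrangians covered by \cite{BC} and \cite{FOOO3}.

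Several ingredients come from earlier work. Invariant forms, and the simplex that parametrizes marked discs of index two, appear in \cite[Section 11]{FOOO2}. The closest precedent for our Lemma \ref{triangles} is \cite[Lemma 2.1]{C3}, whose proof Cho credits to a referee. There one disc automorphism in each coordinate of $\CC^n$ is fitted to three given points. Our angle coordinates, and the way in which weights $1/2$ exponentiate, are those of the Moyal product in Kontsevich's quantization formula \cite{Ko}. As algebra, (\ref{star}) is the fermionic Moyal product of Berezin and Marinov \cite{BM}, and (\ref{left}) below is Chevalley's formula \cite{Ch}. The closing argument with leading terms is standard (see \cite[Section 1.1]{S}). What we add is the exponential formula for the whole Floer product (Proposition \ref{formula}) and the proof that results from it.

\section{Floer complex of a torus fiber}
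In this section we fix the notation and define the ring to be computed.

Let $M$ be a toric Fano manifold of complex dimension $n$, with its standard complex structure $J_0$. Write its moment polytope as
$$\{a\in\RR^n \mid \langle a,v_k\rangle+y_k\ge 0,\ k=1,\dots,N\},$$
with $v_k\in\ZZ^n$ primitive. Let $L$ be the fiber over an interior point $a$. We identify $L$ with the group $\RR^n/\ZZ^n$, with coordinates $p_1,\dots,p_n$. Multiplying the $k$-th homogeneous coordinate of $M$ by $e^{2\pi\sqrt{-1}s}$ translates $L$ by $sv_k$.

\begin{theorem}[\cite{CO}]\label{classify}
The group $\pi_2(M,L)$ has a basis $\beta_1,\dots,\beta_N$, where $\beta_k$ has Maslov index $2$, boundary $v_k$ and area $e_k=2\pi(\langle a,v_k\rangle+y_k)$. All holomorphic discs with boundary on $L$ are Fredholm regular. Those of class $\sum r_k\beta_k$ are exactly the maps obtained from a point of $L$ by multiplying its $k$-th homogeneous coordinate by a Blaschke product of degree $r_k\geq 0$, for each $k$, in such a way that coordinates which vanish simultaneously belong to facets with a common point.
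\end{theorem}

Let $\Lambda$ be the Novikov ring of series $\sum c_jT^{\lambda_j}q^{m_j}$ with $c_j\in\CC$, $m_j\in\ZZ$ and $\lambda_j\to\infty$. (For rational coefficients see Remark \ref{rational}.) We allow a flat line bundle on $L$, with holonomy $e^{-\sqrt{-1}\langle\nu,u\rangle}$ along $u\in\ZZ^n$. The untwisted case is $\nu=0$. A disc of class $\beta=\sum r_k\beta_k$ has weight
$$w^\beta=\prod_k w_k^{r_k},\qquad w_k=e^{-\sqrt{-1}\langle\nu,v_k\rangle}\,T^{e_k}q .$$

Let $C^*$ be the space of currents on $L$ given by smooth singular chains, and $\Omega^*$ the space of smooth forms, both tensored with $\Lambda$. Under the exterior derivative $d$, each computes $H^*(L;\Lambda)$. The degree $|x|$ of an element is its degree as a current; we do not count powers of $q$.

Let $\CM_{l+1}(\beta)$ be the moduli space of holomorphic discs of class $\beta$ with smooth domain and boundary marked points $z_0,\dots,z_l$ in counterclockwise order. Denote its evaluation maps by $ev_0,\dots,ev_l$.

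\begin{definition}\label{ops}
The Floer differential and product are
\begin{align*}
m_1x&=dx+\sum_{\beta\neq0}w^\beta\,(ev_0)_*\,ev_1^*x &&\text{on }\CM_2(\beta),\\
x*y&=\sum_{\beta}w^\beta\,(ev_0)_*(ev_1^*x\wedge ev_2^*y)&&\text{on }\CM_3(\beta).
\end{align*}
For forms, $(ev_0)_*$ is integration along the fiber. For chains, the pull-backs are fiber products, and $x*y$ is defined when these are transversal. The Bott--Morse Floer cohomology $\HF$ is the cohomology of $(C^*,m_1)$. Its product is computed on transversal representatives.
\end{definition}

These are the operations $\widetilde m_1$ (up to an overall sign) and $\widetilde m_2$ of \cite[Section 2]{C2}. That paper uses the stable map compactification, and assumes that $M$ is convex so that the compactified spaces define currents. The singular strata then have lower dimension, so these currents are the integrals above. For any toric Fano manifold, sphere bubbles have positive Chern number, and strata containing them have evaluation images of codimension at least two \cite[Section 3.1]{C2}. So the same integrals are the intended operations in general. The point left open in \cite{C2} is whether they define currents, and this will be evident from Proposition \ref{formula}.

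We use the standard spin structure, given by the invariant frame of $TL$. It orients the space of parametrized discs as follows (\cite[Chapter 8]{FOOO1}, \cite{C1}). Pinch a circle close to the boundary of the disc. The linearized problem splits into a trivial problem on a disc, whose kernel $\RR^n$ is oriented by the frame, and a complex linear problem on a sphere, which has the complex orientation. The remaining signs in $x*y$ do not depend on $\beta$, because all Maslov indices are even. They are fixed by requiring that the term $\beta=0$ be the cup product $x\wedge y$. The fiber of $ev_0$ in $\CM_2(\beta_k)$ is oriented by the counterclockwise motion of $z_1$, and fiber directions are written first.

\section{Moduli spaces and transversality}
\subsection{Products of triangles}
We begin with a single Blaschke factor. Take the upper half plane $\HH$ as the domain, with $(z_0,z_1,z_2)=(\infty,0,1)$. The factor with zero $\alpha\in\HH$ and value $1$ at $z_0$ is $b_\alpha(z)=(z-\alpha)/(z-\bar\alpha)$. We have
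$$b_\alpha(z_1)=e^{2\pi\sqrt{-1}s},\quad b_\alpha(z_2)=e^{2\pi\sqrt{-1}t},
\qquad s=\frac{\arg\alpha}{\pi},\quad t=\frac{\arg(\alpha-1)}{\pi}.$$
The Euclidean triangle with vertices $0,1,\alpha$ has base angles $\pi s$ and $\pi(1-t)$. Therefore $\alpha\mapsto(s,t)$ is a bijection from $\HH$ onto
$$\Delta=\{(s,t)\mid 0<s<t<1\}.$$
Its Jacobian is $\operatorname{Im}\alpha/(\pi|\alpha||\alpha-1|)^2>0$, so it is an orientation preserving diffeomorphism.

\begin{lemma}\label{triangles}
Let $\beta=\sum r_k\beta_k$ with $r_k\geq0$, and let $u_1,\dots,u_r$ be the list in which each $v_k$ occurs $r_k$ times. After null sets are removed, there is an orientation preserving covering $\Delta^r\times L\to\CM_3(\beta)$ of degree $r_1!\cdots r_N!$ on which
$$ev_0=p,\qquad ev_1=p+\sum_{j=1}^r s_ju_j,\qquad ev_2=p+\sum_{j=1}^r t_ju_j .$$
\end{lemma}
\begin{proof}
By Theorem \ref{classify}, a disc $f$ is given by the point $p=f(z_0)$ and by factors $b_{\alpha_1},\dots,b_{\alpha_r}$, where $b_{\alpha_j}$ multiplies the coordinate belonging to $u_j$. Discard the null set where two of the $\alpha_j$ coincide. Then every choice of $(\alpha_1,\dots,\alpha_r,p)$ gives a disc, and the disc determines this choice up to permuting the factors within each coordinate. The $j$-th factor translates $p$ by $s_ju_j$ at $z_1$ and by $t_ju_j$ at $z_2$.

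It remains to compare orientations. The complexified torus action extends the invariant frame of $TL$ to a holomorphic map from the trivial bundle $\CC^n$ to $f^*TM$. This is an isomorphism except at the points $\alpha_j$, where its cokernel is the complex line normal to a toric divisor. We get an exact sequence
$$0\to\RR^n\to T_f\CM_3(\beta)\to\bigoplus_j T_{\alpha_j}\HH\to0,$$
whose last map records the motion of the zeros. The sequence persists as we pinch a circle enclosing all the $\alpha_j$, and on the resulting sphere these quotient lines are complex linear quotients. So the orientation is that of $L$ times the complex orientation of $\HH^r\cong\Delta^r$.
\end{proof}

\subsection{The exponential formula}
Let $S$ be a smooth chain in a torus $G$. Define an operator $\sigma_S$ on forms on $G$ by pulling back under the addition map $S\times G\to G$ and integrating over $S$. It is an integral of translations and contractions, so it acts continuously on currents, and it takes chains to chains. Since $G$ is abelian, the operators $\sigma_S$ commute with translations and, in the graded sense, with each other. Stokes' theorem gives
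\begin{equation}\label{stokes}
\sigma_Sd-(-1)^{\dim S}d\sigma_S=\sigma_{\partial S}.
\end{equation}
Let $\gamma_k$ be the loop $s\mapsto sv_k$ in $L$, and let $\Delta_k$ be the triangle $(s,t)\mapsto(sv_k,tv_k)$ in $L\times L$. Put
$$I=\sum_kw_k\,\sigma_{\gamma_k},\qquad K=\sum_kw_k\,\sigma_{\Delta_k}.$$
The operator $K$ lowers degree by two, so $e^K$ is a finite sum. Let $\delta:L\to L\times L$ be the diagonal.

\begin{prop}\label{formula}
We have $m_1=d+I$ and $x*y=\delta^*e^K(x\times y)$.
\end{prop}
\begin{proof}
By Lemma \ref{triangles}, the class $\beta=\sum r_k\beta_k$ contributes
$$\delta^*\prod_k\frac{(w_k\sigma_{\Delta_k})^{r_k}}{r_k!}\,(x\times y)$$
to $x*y$. The sum of these terms is the exponential. On $\CM_2(\beta)$, which has dimension $n+2r-1$, the map $(ev_0,ev_1)$ depends only on the $n+r$ variables $(s_1,\dots,s_r,p)$. So classes with $r\ge2$ contribute zero to $m_1$, while $\beta_k$ contributes $w_k\sigma_{\gamma_k}$.
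\end{proof}

On a chain $P$ the first formula reads $m_1P=\pm(\partial P+\sum w_k\,\gamma_k\times P)$, in agreement with the signs of \cite{C1,C2}. In the second formula we may replace the moduli spaces by the compact spaces $\overline\Delta{}^r\times L$. We call two chains \emph{transversal} if their fiber products with these spaces are transversal on all faces. By Sard's theorem this holds after a generic translation of one of the chains, and then $x*y$ is again a chain.

\begin{corollary}\label{leibniz}
We have $m_1^2=0$, and for smooth forms $x,y$,
$$m_1(x*y)=m_1x*y+(-1)^{|x|}x*m_1y .$$
\end{corollary}
\begin{proof}
The operator $I$ anticommutes with itself, and with $d$ by (\ref{stokes}). Hence $m_1^2=0$. The three sides of the triangle give
$$\partial\Delta_k=\delta(\gamma_k)-\gamma_k\times0-0\times\gamma_k .$$
Let $I^\delta,I',I''$ be the operators on $L\times L$ formed like $I$ from these three kinds of loops. By (\ref{stokes}), $Kd-dK=I^\delta-I'-I''$. Each of $I^\delta,I',I''$ commutes with $K$, so
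$$(d+I^\delta)\,e^K=e^K(d+I'+I'').$$
Apply this to $x\times y$ and use $\delta^*I^\delta=I\delta^*$.
\end{proof}

\section{Floer cycles and invariant forms}
Let $E\subset\Omega^*$ be the space of invariant forms, which is the exterior algebra over $\Lambda$ on $dp_1,\dots,dp_n$. It is closed under $*$. On $E$ the differential $m_1$ is the contraction $\iota_v$ with
$$v=\sum_kw_kv_k .$$
Write $\tau_g$ for translation by $g\in L$, and let $Ax=\int_L\tau_g^*x\,dg\in E$ be the average of a current $x$. Since $d$ and $I$ commute with translations, they commute with $A$.

\begin{lemma}\label{average}
The map $A$ is a quasi-isomorphism from both $(C^*,m_1)$ and $(\Omega^*,m_1)$ to $(E,\iota_v)$. Consequently $\HF\ne0$ if and only if $v=0$, and in that case $A:\HF\to E$ is bijective.
\end{lemma}
\begin{proof}
The differential of the mapping cone of $A$ is $D=D_++D_-$. The part $D_+$, made of $d$ and $A$, raises degree by one and is exact by de Rham's theorem. The part $D_-$, made of $I$, lowers degree by one. The top degree component of a $D$-cycle is $D_+$-closed, hence of the form $D_+z$, and subtracting $Dz$ lowers the top degree. By induction every cycle is a boundary.

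If $v\neq0$, then some $dp_i(v)$ is $q$ times a non-zero finite combination of powers of $T$. It is invertible in $\Lambda$, and multiplication by $dp_i/dp_i(v)$ is a contracting homotopy for $(E,\iota_v)$.
\end{proof}

\begin{prop}\label{ring}
Suppose $v=0$. If $x,y\in C^*$ are transversal Floer cycles, then $x*y$ is a Floer cycle and
$$A(x*y)=Ax*Ay .$$
Hence the product on $\HF$ is well defined, and $A$ identifies it with $(E,*)$.
\end{prop}
\begin{proof}
First let $x,y$ be cycles in $\Omega^*$. By Lemma \ref{average} they differ from $Ax,Ay$ by boundaries. By Corollary \ref{leibniz}, $x*y$ differs from the invariant cycle $Ax*Ay$ by a boundary, and $A$ kills boundaries. Both assertions follow.

For chains, take a smooth approximate identity $\phi_\epsilon$ on $L$ and put $x_\epsilon=\int\phi_\epsilon(g)\,\tau_g^*x\,dg$. This is a cycle in $\Omega^*$ with $Ax_\epsilon=Ax$. Define $y_\epsilon$ likewise. By Fubini's theorem,
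$$x_\epsilon*y_\epsilon=\iint\phi_\epsilon(g)\phi_\epsilon(h)\,(\tau_g^*x)*(\tau_h^*y)\,dg\,dh .$$
A compact transversal fiber product varies continuously under small translations, so $x_\epsilon*y_\epsilon\to x*y$ as currents. Since $m_1$ and $A$ are continuous, both assertions pass to the limit. Finally, translating a cycle does not change its class, because it does not change its average. So any two classes have transversal representatives.
\end{proof}

\section{The ring structure}
Let $C_i$ be the subtorus $\{p_i=0\}$, oriented so that it is Poincar\'e dual to $dp_i$. These are the generators of \cite[Section 5]{C2}. For a symmetric matrix $Q$ over $\Lambda$, the Clifford algebra $Cl(Q)$ is the associative unital $\Lambda$-algebra with generators $c_1,\dots,c_n$ and relations $c_ic_j+c_jc_i=Q_{ij}$.

\begin{theorem}[{Cho \cite[Theorem 5.6]{C2}}]\label{main}
Let $L$ be a torus fiber of a toric Fano manifold, with a flat line bundle, such that $\HF\neq0$. Then the $C_i$ are Floer cycles, and $c_i\mapsto[C_i]$ defines a ring isomorphism
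$$Cl(Q)\cong\HF,\qquad Q_{ij}=\sum_{k=1}^Nv_{ki}v_{kj}\,w_k .$$
Here $w_k=T^{e_k}q$ if the bundle is trivial. After setting $q=1$ and $T^{2\pi}=e^{-1}$, the matrix $Q$ is the Hessian of the superpotential
$$W(\Theta)=\sum_{k=1}^Ne^{-y_k-\langle\Theta,v_k\rangle}$$
at the point $\Theta=a+\sqrt{-1}\,\nu$.
\end{theorem}
\begin{proof}
By Lemma \ref{average}, $v=0$. We have $AC_i=dp_i$. The current $m_1C_i=IC_i$ is $d$-closed and of degree zero, so it is constant and equals its average $dp_i(v)=0$. By Proposition \ref{ring}, it remains to identify $(E,*)$.

Translations act trivially on invariant forms, and $\Delta$ has area $1/2$. So on invariant forms
$$K=\frac12\sum_kw_k\,\iota''_{v_k}\iota'_{v_k},$$
where $\iota'_{v_k},\iota''_{v_k}$ are the contractions with $(v_k,0)$ and $(0,v_k)$. This proves (\ref{star}). Clearly $1$ is a unit. Let $K_{12},K_{13},K_{23}$ be the three commuting copies of $K$ on $L^3$. Contraction is a derivation, so $(x*y)*z$ and $x*(y*z)$ both equal the restriction of $e^{K_{12}+K_{13}+K_{23}}(x\times y\times z)$ to the diagonal. Thus $*$ is associative.

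When the first argument has degree one, the exponential stops after its linear term:
\begin{equation}\label{left}
dp_i*y=dp_i\wedge y+\frac12\sum_kw_k\,v_{ki}\,\iota_{v_k}y .
\end{equation}
In particular $dp_i*dp_j+dp_j*dp_i=Q_{ij}$, and we obtain a homomorphism $Cl(Q)\to(E,*)$. The monomials $c_{i_1}\cdots c_{i_l}$ with $i_1<\dots<i_l$ span $Cl(Q)$. By (\ref{left}), the image of such a monomial is $dp_{i_1}\wedge\dots\wedge dp_{i_l}$ plus terms of lower degree. These images form a basis of $E$, so the homomorphism is bijective.

Finally, the substitution turns $w_k$ into $e^{-y_k-\langle\Theta,v_k\rangle}$, by the area formula in Theorem \ref{classify}. Applying $\partial^2/\partial\Theta_i\partial\Theta_j$ multiplies this term by $v_{ki}v_{kj}$.
\end{proof}

\begin{remark}\label{rational}
Let $\nu=0$. Then the theorem also holds with rational coefficients, as stated in \cite{C2}. Indeed, the operations preserve rational chains, and these have rational multiplicities as currents. So a $\QQ$-linear projection $\CC\to\QQ$, applied to coefficients, exhibits the rational Floer complex as a retract of $C^*$. The rational map $Cl(Q)\to\HF$ is then a retract of an isomorphism, and hence is one. Moreover $Q$ is non-degenerate in this case, since
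$$\det Q=\sum_{k_1<\dots<k_n}\det(v_{k_1},\dots,v_{k_n})^2\,w_{k_1}\cdots w_{k_n}$$
has non-negative coefficients, not all zero.
\end{remark}

\section{Examples}
We take $\nu=0$. In both examples all the weights $w_k$ have a common value $w$.

\subsection{The equator in $\CP^1$}
The normals are $\pm1$. Each hemisphere contributes $w/2$ to (\ref{star}), so the point class satisfies $[C_1]*[C_1]=w$.

\subsection{The Clifford torus in $\CP^n$}
The normals are the standard basis vectors and minus their sum. Hence $Q_{ii}=2w$, and $Q_{ij}=w$ for $i\ne j$. (The matrices printed in \cite[Section 7]{C2} have $1/2$ off the diagonal. That is the coefficient of $w$ in $dp_i*dp_j$; the formula in Cho's theorem gives $1$.)

Formula (\ref{star}) also displays the discs of higher index. For $n=2$ and $x=dp_1\wedge dp_2$, it gives
$$x*x=\tfrac12\,\delta^*K^2(x\times x)=-\tfrac34\,w^2 .$$
Each of the three classes $\beta_j+\beta_k$ with $j<k$, of Maslov index four, contributes $-w^2/4$.

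\end{document}
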